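\documentclass[onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}{\triangleq}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{A Short Martingale Proof for the Optimality of\\ Randomized Posterior Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shayevitz and Feder stated that, under two regularity conditions, the randomized horizon-free posterior matching (PM) scheme attains the mutual information when decoded by a reversed iterated function system (RIFS). Their argument uses a maximal inequality, a transience criterion and a coupling of random walks. We give a much shorter proof, which applies martingale convergence to the length of an interval and to a small power of that length. It assumes only that the mutual information is positive and finite. The original statement needs two amendments, and we show that it is false if either is omitted. First, the initial interval of the decoder must follow the random shifts. Second, in the degenerate case where indistinguishable inputs are arranged periodically, the message point is recovered only modulo the period, at no cost in rate.
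\end{abstract}

\section{Introduction}
Posterior matching (PM) \cite{SF11} conveys a point of the unit interval over a memoryless channel with feedback, and has the schemes of Horstein \cite{Horstein} and of Schalkwijk and Kailath \cite{SK} as special cases. It has no block length. Whenever the receiver stops, say at time $n$, it should be able to locate the point within an interval of length about $2^{-nI(X;Y)}$.

The first proof that this happens \cite{SF11} is long, and several authors have looked for easier routes. Coleman \cite{Coleman} took a stochastic control viewpoint, and Mesa \textit{et al} \cite{Mesa} tied the optimality of deterministic PM to the ergodicity of the encoder state. Variants with finitely many messages and a random stopping time were analyzed by Naghshvar \textit{et al} \cite{NJW} for discrete memoryless channels (DMCs), and recently by Yavas \cite{Yavas} for binary-input symmetric channels. Li and El Gamal \cite{LE} treated DMCs at a fixed block length, and introduced random cyclic shifts that turn an interval length into a Markov chain. Shayevitz and Feder \cite{SF16} carried these shifts over to the horizon-free scheme and to general alphabets, using a reversed iterated function system (RIFS) decoder. They study the logarithm of the decoded length by means of a Lamperti-type transience argument, the Hardy--Littlewood maximal inequality, and a coupling with a two-mode random walk. We know of no simpler treatment of their setting.

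In this paper we work with the length itself, which is a bounded martingale. A second martingale, built from a small power of the length, identifies both the limit and the speed of convergence. This replaces all three of the tools above, and removes the regularity conditions of \cite{SF16}.

The same observation shows that \cite[Theorem 1]{SF16} is not correct as written. Its decoder starts from a fixed interval of length $1-p_e$, where $p_e$ is the error probability. The decoded interval then has expected length $1-p_e$ at all times, and so cannot be short with probability tending to one. Translating the initial interval by an amount known to the receiver repairs this. There are also degenerate channels on which several message points can never be told apart. We prove the theorem with these two matters corrected (Theorem~\ref{thm:main}), and prove that neither correction can be dropped (Proposition~\ref{prop:needed}).

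Several ingredients are borrowed. Fractional moments of contraction ratios appear in \cite{SF11}, under a uniform contraction hypothesis. The length chain, the comparison of its moment generating function with that of the information density, and the role of redundant inputs all appear in \cite{LE}. Following the measure of an arc as a martingale is standard in the study of random circle maps (see, e.g., \cite{NewmanCircle}), where contraction up to a finite symmetry goes back to Antonov \cite{Antonov}; see also \cite{KN,Malicet,NewmanSync}. Our contribution is to combine these ideas into a short proof of the sharp rate. No result of these papers is assumed.

\section{Preliminaries}
\subsection{Definitions and Basic Lemmas}
Logarithms are to base $2$, and $|A|$ is the length of an interval $A$. We rely on three textbook facts \cite{Doob,Rudin}. A nonnegative martingale converges a.s.\ to a finite limit. An indefinite integral of $h$ has derivative $h$ almost everywhere. Finally, if random variables converge a.s.\ and are bounded in $\mathcal{L}^p$ for some $p>1$, then their means converge to the mean of the limit.

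Fix a real-valued input distribution $P_X$ and a channel $P_{Y|X}$ such that $I\dfn I(X;Y)$ satisfies $0<I<\infty$. Write $X=F_X^{-1}(\Theta)$, where $F_X^{-1}$ is the quantile function of $X$ and $\Theta$ is uniform on $[0,1)$. Since $I(\Theta;Y)=I$ is finite, $\Theta$ has a conditional density $f(\theta\mid y)$ given $Y=y$, and
\begin{align*}
I=\E\log f(\Theta\mid Y).
\end{align*}
Extend $f(\cdot\mid y)$ to $\mathbb{R}$ with period $1$, and define the \textit{PM kernel} and its inverse on all of $\mathbb{R}$ by
\begin{align*}
F_y(\theta)\dfn\int_0^\theta f(u\mid y)\,du,\qquad G_y(v)\dfn\min\{\theta: F_y(\theta)\ge v\}.
\end{align*}
The function $F_y$ is continuous and nondecreasing. Hence $F_y(G_y(v))=v$, the function $G_y$ is strictly increasing, and the preimage of $[a,b)$ under $F_y$ is $[G_y(a),G_y(b))$. Throughout, $V$ is uniform on $[0,1)$ and independent of $Y$. As $G_y$ is the conditional quantile function of $\Theta$,
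\begin{align}\label{eq:quantile}
(G_Y(V),Y)\sim P_{\Theta Y}.
\end{align}

Call $t\in\mathbb{R}$ a \textit{period} if $((\Theta+t)\bmod 1,\,Y)\sim P_{\Theta Y}$. The next lemma, whose routine proof is in the appendix, shows that normally only the integers are periods.

\begin{lemma}\label{lem:period}
There is a least positive period $\tau$. Its reciprocal is an integer, and for $P_Y$-almost every $y$,
\begin{align}\label{eq:commute}
F_y(x+\tau)=F_y(x)+\tau,\qquad G_y(x+\tau)=G_y(x)+\tau\qquad\text{for all }x\in\mathbb{R}.
\end{align}
If distinct channel inputs have distinct output distributions, then $\tau=1$.
\end{lemma}

The reader may take $\tau=1$ on a first reading, as the general case involves no extra steps.

\subsection{Setup}
The model is that of \cite{SF16}. The \textit{message point} $\Theta_0$ is uniform on $[0,1)$. At time $n$ the transmitter sends an input $X_n$ that depends on $(\Theta_0,Y^{n-1},V^{n-1})$. Given $X_n$ and everything before it, the output $Y_n$ has law $P_{Y|X}(\cdot\mid X_n)$. Both terminals then learn $Y_n$ and a shift $V_n$, which is uniform on $[0,1)$ and independent of all preceding variables. A decoder maps $(Y^n,V^n)$ to an interval $J_n$, possibly taken modulo $1$, whose \textit{rate} is
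\begin{align*}
R_n\dfn-\tfrac1n\log|J_n|.
\end{align*}
The goal is to have $R_n>I-\eps$ with probability tending to one, at a prescribed error probability $p_e\in(0,1)$.

\subsection{Randomized Posterior Matching}
The scheme sets $\Theta_1=\Theta_0$ and
\begin{align*}
X_n=F_X^{-1}(\Theta_n),\qquad \Theta_{n+1}=\left(F_{Y_n}(\Theta_n)+V_n\right)\bmod 1.
\end{align*}
It is convenient to run this recursion on the real line. Let $\Phi_0(\theta)\dfn\theta$ and
\begin{align*}
\Phi_n(\theta)\dfn F_{Y_n}(\Phi_{n-1}(\theta))+V_n,\qquad \Psi_n(\theta)\dfn\Phi_n(\theta)-\Phi_n(0),
\end{align*}
so that $\Theta_{n+1}=\Phi_n(\Theta_0)\bmod 1$. The maps $\Phi_n$ and $\Psi_n$ are known to the receiver. They are continuous and nondecreasing, and by \eqref{eq:commute} they commute with translation by $\tau$. The following properties are essentially from \cite{SF11}.

\begin{lemma}\label{lem:PM}
The pairs $(Y_k,V_k)$ are i.i.d.\ copies of $(Y,V)$. Given $(Y^n,V^n)$, the variable $\Psi_n(\Theta_0)$ is uniform on $[0,1]$, and the c.d.f.\ of $\Theta_0$ on $[0,1]$ is $\Psi_n$.
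\end{lemma}
\begin{proof}
Suppose $\Theta_n$ is uniform and independent of $(Y^{n-1},V^{n-1})$, as it is for $n=1$. Then $(\Theta_n,Y_n,V_n)$ is independent of $(Y^{n-1},V^{n-1})$ and has law $P_{\Theta Y}\times P_V$. Since $F_y$ is the continuous conditional c.d.f.\ of $\Theta$, the variable $F_{Y_n}(\Theta_n)$ is uniform given $(Y^n,V^n)$, and so is its cyclic shift $\Theta_{n+1}$. This proves the first claim by induction. The second holds because $\Psi_n(\Theta_0)$ lies in $[0,1]$ and equals $\Theta_{n+1}-\Phi_n(0)$ modulo $1$. For the third, the event $\{\Theta_0\le\theta\}$ lies between $\{\Psi_n(\Theta_0)<\Psi_n(\theta)\}$ and $\{\Psi_n(\Theta_0)\le\Psi_n(\theta)\}$, both of which have conditional probability $\Psi_n(\theta)$.
\end{proof}

\subsection{Reversed Iterated Function System (RIFS) Decoding}
Started from a half-open interval $A$, the RIFS computes the preimage $\Phi_n^{-1}(A)$ by applying
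\begin{align}\label{eq:RIFS}
[a,b)\;\longmapsto\;\big[G_{Y_k}(a-V_k),\,G_{Y_k}(b-V_k)\big)\qquad\text{for }k=n,n-1,\ldots,1.
\end{align}
Fix any $J_0=[\alpha,\beta)$ with $0<\alpha<\beta<\tau$ and $|J_0|=(1-p_e)\tau$. The \textit{aligned RIFS decoder} starts \eqref{eq:RIFS} from $J_0+\Phi_n(0)$, and thus outputs
\begin{align}\label{eq:decoder}
J_n\dfn\Phi_n^{-1}\big(J_0+\Phi_n(0)\big)=\Psi_n^{-1}(J_0)\subset(0,\tau).
\end{align}
This is the interval between the posterior quantiles of orders $\alpha$ and $\beta$. By Lemma~\ref{lem:PM}, its error probability is
\begin{align}\label{eq:error}
\Pr\big(\Theta_0\bmod\tau\notin J_n\big)=\Pr\big(\Psi_n(\Theta_0)\bmod\tau\notin J_0\big)=p_e.
\end{align}
For $\tau=1$ this reads $\Pr(\Theta_0\notin J_n)=p_e$, and the decoder differs from that of \cite{SF16} only in the offset $\Phi_n(0)$. In the deterministic scheme, where all $V_k=0$, this offset is zero.

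\section{Main Result}

\begin{theorem}\label{thm:main}
Suppose that $0<I(X;Y)<\infty$. For every error probability $p_e\in(0,1)$ and every $\eps>0$, randomized PM with aligned RIFS decoding has
\begin{align*}
\lim_{n\to\infty}\Pr\big(R_n>I(X;Y)-\eps\big)=1.
\end{align*}
\end{theorem}

\begin{remark}
In \cite{SF16}, $P_{XY}$ is restricted to a family $\mathfrak{F}$ defined by two conditions. Condition (P1) asks that $F_y$ and $G_y$ be strictly increasing and absolutely continuous. Condition (P2) bounds a moment of order greater than two of the logarithm of the difference quotients of $G_y$. Theorem~\ref{thm:main} needs neither. By Lemma~\ref{lem:period}, $\tau=1$ for every additive noise channel and for every DMC whose transition matrix has no repeated rows. This includes the erasure channel, which violates (P1).
\end{remark}

\begin{remark}
No rate is lost when $\tau<1$. The variable $(\Theta_0\bmod\tau)/\tau$ is uniform on $[0,1)$ and can carry the message, and it is decoded by the interval $J_n/\tau$. Thus every rate below $I$ is attained for every $P_{XY}$ in the theorem.
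\end{remark}

The offset $\Phi_n(0)$ and the reduction modulo $\tau$ are our two amendments to \cite[Theorem 1]{SF16}. The following proposition shows that both are needed. It is proved in the appendix, and is not used in the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:needed}
Let $R>0$.
\begin{enumerate}[label=(\roman*)]
\item Suppose the decoder outputs $\Phi_n^{-1}(A)\bmod 1$ for a fixed interval $A$ of length $1-p_e$, as in \cite{SF16}. Then $\limsup_n\Pr(R_n>R)\le p_e$ on every channel. If $\tau=1$ and $R<I$, the limit exists and equals $p_e$.
\item For any interval decoder with $\Pr(R_n>R)\to1$, we have $\liminf_n\Pr(\Theta_0\notin J_n)\ge1-\tau$. Moreover, $\mathfrak{F}$ contains a distribution with $0<I<\infty$ and $\tau=1/2$.
\end{enumerate}
\end{proposition}

\begin{remark}
The corresponding gaps in \cite{SF16} are these. The proof of Lemma~9 there rules out every finite positive value of $\limsup_n(-\log|J_n|)$, but not the value $0$. Lemma~8(iv) there asserts that a Jensen inequality is strict, whereas it is an equality when the interval length is a period.
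\end{remark}

\section{Proof of Main Result}
\subsection{Proof Sketch}
One RIFS step multiplies the current length $\lambda$ by a random factor $D(\lambda)$ of mean one. The lengths $\ell_n$ therefore form a martingale, and have a limit $\ell_\infty$. For $0<s<1$, the same step multiplies $\ell_n^s$ on average by $\rho_s(\ell_n)$, where $\rho_s(\lambda)=\E D(\lambda)^s$. In the long run, then, $\ell_n^s$ is at most about $\rho_s(\ell_\infty)^n$. This one bound does two jobs. It rules out $0<\ell_\infty<\tau$, since $\rho_s<1$ there by Jensen's inequality. When $\ell_\infty=0$ it gives the rate, since $\rho_s(0)\approx2^{-sI}$ for small $s$. The only other possibility is $\ell_\infty=\tau$, and aligning the decoder excludes it.

\subsection{Detailed Proof}
Let $\wt\Theta\dfn G_Y(V)$, and define the positive random variables
\begin{align*}
D(\lambda)\dfn\frac{G_Y(V+\lambda)-G_Y(V)}{\lambda}\quad\text{for }0<\lambda\le\tau,\qquad D(0)\dfn\frac{1}{f(\wt\Theta\mid Y)}.
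\end{align*}
For $s\in(0,1)$, let $\rho_s(\lambda)\dfn\E\left[D(\lambda)^s\right]$. We first examine a single step.

\begin{lemma}\label{lem:step}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $\E D(\lambda)=1$ for $0<\lambda\le\tau$.\label{it:mean}
\item $\rho_s$ is continuous on $[0,\tau]$.\label{it:cont}
\item $\rho_s(\lambda)<1$ for $0<\lambda<\tau$.\label{it:strict}
\item For every $R<I$ there is an $s\in(0,1)$ with $\rho_s(0)<2^{-sR}$.\label{it:rate}
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{it:mean} For almost every $y$,
\begin{align*}
\int_0^1\big(G_y(v+\lambda)-G_y(v)\big)\,dv=\int_0^\lambda\big(G_y(v+1)-G_y(v)\big)\,dv=\lambda.
\end{align*}

\ref{it:cont} By \ref{it:mean}, the variables $D(\lambda)^s$ with $\lambda>0$ are bounded in $\mathcal{L}^{1/s}$. So it suffices to show, for each fixed $\lambda_0$, that $D(\lambda)\to D(\lambda_0)$ a.s.\ as $\lambda\to\lambda_0$. A monotone function has at most countably many jumps, so $G_Y$ is a.s.\ continuous at $V+\lambda_0$. This settles the case $\lambda_0>0$. For $\lambda_0=0$ it shows that $h\dfn G_Y(V+\lambda)-G_Y(V)\to0$, and hence
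\begin{align*}
\frac1{D(\lambda)}=\frac{F_Y(\wt\Theta+h)-F_Y(\wt\Theta)}{h}\;\longrightarrow\; f(\wt\Theta\mid Y)>0\quad\text{a.s.}
\end{align*}
Here we used that $F_y'=f(\cdot\mid y)$ almost everywhere, and that $\wt\Theta$ has density $f(\cdot\mid y)$ given $Y=y$, by \eqref{eq:quantile}.

\ref{it:strict} By \ref{it:mean} and Jensen's inequality, $\rho_s(\lambda)<1$ unless $D(\lambda)=1$ a.s. In that case, with $V'\dfn(V+\lambda)\bmod1$,
\begin{align*}
(\wt\Theta+\lambda)\bmod 1=G_Y(V+\lambda)\bmod 1=G_Y(V')\quad\text{a.s.}
\end{align*}
Since $V'$ is also uniform and independent of $Y$, both $(\wt\Theta,Y)$ and $(G_Y(V'),Y)$ have law $P_{\Theta Y}$ by \eqref{eq:quantile}. Thus $\lambda$ is a period, which is impossible for $0<\lambda<\tau$.

\ref{it:rate} Let $Z\dfn f(\Theta\mid Y)$, so that $\rho_s(0)=\E Z^{-s}$ and $\E Z^{-1}\le1$. As $s$ decreases from $1$ to $0$, the quotient $(Z^{-s}-1)/s$ decreases from $Z^{-1}-1$ to $-\ln Z$. By monotone convergence,
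\begin{align*}
\frac{\ln\rho_s(0)}{s}\le\E\,\frac{Z^{-s}-1}{s}\;\longrightarrow\;-I\ln2<-R\ln2.\tag*{\qedhere}
\end{align*}
\end{proof}

Next we show that a fixed interval either shrinks at the full rate or grows to fill a whole period.

\begin{lemma}\label{lem:dichotomy}
Let $A$ be a fixed interval with $0<|A|\le\tau$. For all $R<I$ and $\delta>0$,
\begin{align*}
\lim_{n\to\infty}\Pr\left(2^{-nR}\le|\Phi_n^{-1}(A)|\le\tau-\delta\right)=0.
\end{align*}
\end{lemma}
\begin{proof}
In \eqref{eq:RIFS}, the current interval $[a,b)$ is determined by the pairs $(Y_j,V_j)$ with $j>k$. Given these pairs, $(Y_k,(a-V_k)\bmod1)$ is distributed as $(Y,V)$, by Lemma~\ref{lem:PM}. Hence $|\Phi_n^{-1}(A)|$ has the same law as $\ell_n$, where
\begin{align*}
\ell_0=|A|,\qquad \ell_{n+1}=\ell_nD_n(\ell_n),
\end{align*}
and $D_0,D_1,\ldots$ are i.i.d.\ copies of the random function $D$. By \eqref{eq:commute}, $0<\ell_n\le\tau$.

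Choose $s$ as in Lemma~\ref{lem:step}\ref{it:rate}. By Lemma~\ref{lem:step}\ref{it:mean} and the definition of $\rho_s$, both
\begin{align*}
\ell_n\qquad\text{and}\qquad M_n\dfn\frac{\ell_n^s}{\rho_s(\ell_0)\cdots\rho_s(\ell_{n-1})}
\end{align*}
are nonnegative martingales. So almost surely $\ell_n$ has a limit $\ell_\infty\in[0,\tau]$ and $M_n$ is bounded. Taking $n$th roots and using the continuity of $\rho_s$, we get
\begin{align}\label{eq:key}
\limsup_{n\to\infty}\ell_n^{s/n}\le\rho_s(\ell_\infty)\quad\text{a.s.}
\end{align}
If $\ell_\infty>0$, the left side of \eqref{eq:key} is $1$, and Lemma~\ref{lem:step}\ref{it:strict} forces $\ell_\infty=\tau$. If $\ell_\infty=0$, the right side is below $2^{-sR}$, so $\ell_n<2^{-nR}$ for all large $n$. In both cases $2^{-nR}\le\ell_n\le\tau-\delta$ holds for only finitely many $n$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
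The decoder starts from a random interval, which we enclose in one of finitely many fixed ones. Choose an integer $m$ so large that $J_0\subseteq[2\gamma,\tau-\gamma)$ for $\gamma\dfn1/m$, and let $A_i\dfn i\gamma+[0,\tau-2\gamma)$ for $i\in\mathbb{Z}$. The length $|\Phi_n^{-1}(A_i)|$ depends only on $i\bmod m$. For the index $i$ with $i\gamma-\Phi_n(0)\in[\gamma,2\gamma)$, we have
\begin{align*}
J_0\subseteq A_i-\Phi_n(0)\subseteq[\gamma,\tau).
\end{align*}
Let $0<\delta<\tau$, and recall that $\Psi_n(\tau)=\tau$. On the event $\Psi_n(\delta)<\gamma$, taking preimages under $\Psi_n$ gives
\begin{align*}
J_n\subseteq\Phi_n^{-1}(A_i)\subseteq(\delta,\tau).
\end{align*}
By Lemma~\ref{lem:PM}, $\E\Psi_n(\delta)=\Pr(\Theta_0\le\delta)=\delta$, so by Markov's inequality this event fails with probability at most $m\delta$. With $R=I-\eps$, it follows that
\begin{align*}
\Pr(R_n\le R)\le m\delta+\sum_{i=1}^m\Pr\left(2^{-nR}\le|\Phi_n^{-1}(A_i)|\le\tau-\delta\right).
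\end{align*}
The sum tends to zero by Lemma~\ref{lem:dichotomy}. Since $m$ does not depend on $\delta$, letting $\delta\to0$ completes the proof.
\end{proof}

\appendix

\begin{proof}[Proof of Lemma~\ref{lem:period}]
The periods form a subgroup of $\mathbb{R}$ containing $\mathbb{Z}$. It is closed, because translation is continuous in $\mathcal{L}^1$. It is not all of $\mathbb{R}$, since averaging over $t$ would then make $\Theta$ independent of $Y$, contrary to $I>0$. So it equals $\tau\mathbb{Z}$, with $1/\tau$ a positive integer. For almost every $y$ we have $f(\cdot+\tau\mid y)=f(\cdot\mid y)$ almost everywhere, so $F_y(x+\tau)-F_y(x)$ does not depend on $x$. As $1/\tau$ consecutive such increments add up to $1$, each equals $\tau$. The identity for $G_y$ follows from its definition.

Now suppose $\tau<1$. Given $\Theta=\theta$, the output has law $f(\theta\mid y)P_Y(dy)$. So for almost every $\theta\in(0,1-\tau)$, the inputs $F_X^{-1}(\theta)$ and $F_X^{-1}(\theta+\tau)$ have the same output distribution. If this forces them to be equal, then the monotone function $F_X^{-1}$ is constant on $(\theta,\theta+\tau)$ for all such $\theta$. These open intervals cover $(0,1)$, so $X$ is constant, again contrary to $I>0$.
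\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:needed}]
(i) Write $J_n=\Phi_n^{-1}(A)\bmod1$. For each fixed $\theta$, the last shift $V_n$ makes $\Phi_n(\theta)\bmod1$ uniform, so $\Pr(\theta\in J_n)=1-p_e$. Integrating over $\theta$ gives $\E|J_n|=1-p_e$. By Markov's inequality,
\begin{align*}
\Pr(R_n>R)=\Pr\left(1-|J_n|>1-2^{-nR}\right)\le\frac{p_e}{1-2^{-nR}}\;\longrightarrow\; p_e.
\end{align*}
If $\tau=1$ and $R<I$, Lemma~\ref{lem:dichotomy} gives the matching bound: for every $\delta\in(0,1)$,
\begin{align*}
\Pr(R_n\le R)\le\Pr(|J_n|>1-\delta)+o(1)\le\frac{1-p_e}{1-\delta}+o(1).
\end{align*}

(ii) Since $\Psi_n(\theta+\tau)-\Psi_n(\theta)=\tau$, Lemma~\ref{lem:PM} shows that every interval modulo $1$ of length $\tau$ has posterior probability $\tau$. Hence
\begin{align*}
\Pr(\Theta_0\in J_n)\le\tau+\Pr(|J_n|>\tau)=\tau+o(1).
\end{align*}
For the example, let $X$ be uniform on $\{0,1,2,3\}$, and let $Y$ be the parity of $X$, flipped with probability $1/4$. Then $0<I<1$, and $f(\cdot\mid y)$ alternates between $3/2$ and $1/2$ on the four quarters of $[0,1)$, so $\tau=1/2$. Both $F_y$ and $G_y$ are piecewise linear with slopes in $[1/2,2]$, so (P1) and (P2) hold.
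\end{proof}

\end{document}
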